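\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\by}{\mathbf y}
\newcommand{\bj}{\mathbf j}
\newcommand{\bg}{\mathbf g}

\begin{document}

\begin{center}
{\bf\large Exact Distribution and Sharp Gaussian Tails\\[.05in]
of Densities of Finite-Gap Solutions\\[.05in]
of the Sine-Gordon Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf\large Abstract}
\noindent
We determine the distribution of the density $\phi_x$ on every real isospectral torus of the sine-Gordon equation with a nonsingular spectral curve. The square of the even part of its moment generating function is a Wronskian of hyperelliptic integrals of Bessel functions. Wright's bound on the maximal density, which grows with the genus, follows from the exponential growth rate of this Wronskian. We then prove a bound that does not depend on the genus. The set where $|\phi_x|>s$ has measure at most $\exp(-s^2/(16\kappa)+O(s\log s))$, where $\kappa$ is the half-plane capacity of any symmetric hull containing the branch points. The constant $16$ is sharp.

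\section{Introduction}

A real finite-gap solution of genus $N$ of the sine-Gordon equation
\begin{equation}\label{sG}
\phi_{xt}=\sin\phi
\end{equation}
is a linear flow on an $N$-dimensional torus~\cite{KK,DN,GN}. The torus is specified by finitely many signs and by the set $\mathcal E^+$ of the $2N$ branch points in the upper half-plane of the AKNS spectral parameter $E$. Wright~\cite{W} proved that
\begin{equation}\label{wright}
|\phi_x|\le 2\sum_{E\in\mathcal E^+}\Im E ,
\end{equation}
and that some solution with the given spectrum attains this value. Bounds of the same kind are due to Bertola and Tovbis~\cite{BT} and Wright~\cite{W19} for the nonlinear Schr\"odinger (NLS) equation, and to Wright~\cite{W26} for the modified Korteweg-de Vries equation.

Inequality~(\ref{wright}) locates the edge of the distribution of $\phi_x$. Its right side can grow linearly with $N$ while the spectrum stays bounded, and it does not say how often large values occur. That question has been studied mainly for the focusing NLS equation. There the mean intensity is twice the Dirichlet energy of the spectrum~\cite{BT2}, the kurtosis of soliton gases and condensates has been computed~\cite{CERTRS,TW}, and Congy and El~\cite{CE} have developed a framework for the distribution of the field in semiclassical regimes. These results do not give the distribution for equation~(\ref{sG}), whose tori have half the dimension of the NLS tori containing them. Classical phase averaging~\cite{FFM} gives determinant formulas for products over the separated variables, but $e^{\xi\phi_x}$ is not such a product.

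In this paper we find the whole distribution of $\phi_x$ under the invariant probability measure $\mathbb P$ of each real torus. Write $\av{\cdot}$ for the average. We show that
\begin{equation}\label{introW}
\av{\cosh(\xi\phi_x/2)}^2=\text{const}\cdot\xi^N\det\big(\mathbf f,\mathbf f',\dots,\mathbf f^{(2N-1)}\big)(\xi),
\end{equation}
where the $2N$ components of $\mathbf f$ are explicit integrals of the Bessel functions $I_0$ and $K_0$ on the spectral curve. The average of $\sinh(\xi\phi_x/2)$ is determined by the same kind of integrals. Letting $\xi\to\infty$ in~(\ref{introW}) gives~(\ref{wright}).

Our main result removes the genus from the bound. Call a compact connected set $\Sigma\subset\mathbb C$ a \emph{hull} if it has connected complement, is symmetric about both coordinate axes, and is not contained in $\mathbb R$. There is a unique conformal map
\[
E\mapsto E+\kappa E^{-1}+O(E^{-3})
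\]
of its complement onto the complement of a real segment $[-L,L]$, and $\kappa>0$ is the half-plane capacity. For the disc $|E|\le\rho$ one has $\kappa=\rho^2$ and $L=2\rho$. Put $\Theta(\tau)=(1+\tau)\log(2+\tau)$. We prove that, whenever $\mathcal E^+\subset\Sigma$,
\begin{equation}\label{tail}
\mathbb P\big(|\phi_x|>s\big)\le\exp\left(-\frac{s^2}{16\kappa}+c_0\,\Theta\Big(\frac{Ls}{\kappa}\Big)\right),\qquad s>0,
\end{equation}
where $c_0$ is an absolute constant. For every hull bounded by an analytic Jordan curve, the constant $16$ cannot be decreased.

For example, suppose that $\mathcal E^+$ lies in $\{|E|\le1,\ \Im E\ge\frac12\}$. The maximal density in~(\ref{wright}) is then at least $2N$, yet $|\phi_x|$ exceeds $N$ only on a set of measure at most $\exp(-N^2/16+O(N\log N))$. When the wave numbers are rationally independent, the left side of~(\ref{tail}) is, for every solution on the torus, the fraction of the $x$-axis on which $|\phi_x|>s$.

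The proof uses the known fact that Darboux transformations act as translations of isospectral tori~\cite{KV}, in an infinitesimal form that we verify directly. The way we average a derivative in the spectral parameter is modeled on Johnson and Moser~\cite{JM}. The form of~(\ref{introW}) was suggested by Waldspurger's formula for squares of toric periods, in Lysenko's geometric version~\cite{Ly}, and by the Kloosterman Hecke eigensheaves of~\cite{HNY}. No result from those two papers is used.

Section 2 sets up the hierarchy and a transport identity. Section 3 derives the exact distribution. Section 4 proves~(\ref{tail}) and its sharpness. Appendix A contains a determinant estimate, and Appendix B treats genus one.

\section{Finite-Dimensional Hierarchy}

\begin{definition}[Dynamical Variables]
Let $A,B,C$ be real polynomials in $z$. Here $A$ is even and monic of degree $2N$, $B$ is even of degree at most $2N-2$, and $C=qz^{2N-1}+\cdots$ is odd. Put $G=A+iB$, $H=A-iB$ and
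\[
\Psi(z)=\begin{pmatrix}C&-G\\ H&-C\end{pmatrix},\qquad R(z)=\det\Psi=A^2+B^2-C^2 .
\]
With $(\cdot)_+$ denoting the polynomial part, the hierarchy flows are
\begin{equation}\label{flows}
\partial_{t_k}\Psi=-i\big[(z^{2k-2N+1}\Psi)_+,\Psi\big],\qquad k=0,\dots,N-1 .
\end{equation}
\end{definition}

This is the system of~\cite[Section 2]{W} under the sine-Gordon reality conditions, conjugated by $\operatorname{diag}(z,1)$ and multiplied by $iz$. The variables of that paper are
\[
\lambda=z^2,\quad E=iz,\quad G_N=iG,\quad H_N=-iH,\quad zF_{N-1}=iC,\quad \mathscr R=z^2R .
\]
We use the following facts from it. The flows commute, preserve the stated form of $\Psi$, and preserve $R$. They generate the finite-gap solutions of~(\ref{sG}), with $x=t_0$ and
\[
\phi_x=2q .
\]
The normalization $R(0)=1/16$ of~\cite{W} only fixes the unit of $t$, and we do not impose it.

As in~\cite{W}, the roots of $R$ are assumed simple, so $A,B,C$ have no common zero. On the imaginary axis $R=A^2+B^2+|C|^2$. Hence $R$ has no roots there, and the map $\Psi\mapsto R$ is proper. Let $Q$ be the open first quadrant. The roots in $\overline Q$ are positive numbers $\beta_1<\dots<\beta_{2n}$ and points $z_1,\dots,z_{N-n}\in Q$, and
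\[
\sum_{E\in\mathcal E^+}\Im E=\sum_j\beta_j+2\sum_j\Re z_j .
\]
Every such configuration occurs: take $B=0$ and $A+C=\prod(z+\zeta)$, with the product over the roots $\zeta$ in the right half-plane.

Set $\beta_0=0$ and $\beta_{2n+1}=\infty$. We call $(\beta_{2j-1},\beta_{2j})$, $1\le j\le n$, the $j$th \emph{band}, and $(\beta_{2j},\beta_{2j+1})$, $0\le j\le n$, the $j$th \emph{gap}. On a closed band $R\le0$, so $C$ does not vanish there. Let $\sigma_j$ be its sign, and put $\sigma_0=0$. These signs play the role of the topological type in~\cite{GN}.

\begin{lemma}[Real Tori]\label{tori}
Each connected component $\mathcal T$ of a level set of $R$ is a torus on which the flows act transitively by translations. As $R$ varies among polynomials with simple roots, these tori form a locally trivial real-analytic family. Averages of real-analytic functions depend real-analytically on $R$.
\end{lemma}

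\begin{proof}
Choose $c\in\mathbb R$ so that $B+czC$ is coprime to $A$. For even $P$ of degree at most $2N-2$, the variation $\dot B=P$, $\dot C=-czP$ gives $\dot R=2A\dot A+2(B+czC)P$. The map $(\dot A,P)\mapsto\dot R$ is injective, hence bijective. So $\Psi\mapsto R$ is a proper analytic submersion with $N$-dimensional fibers.

A polynomial traceless matrix commuting with $\Psi$ is a polynomial multiple of $\Psi$, because the entries of $\Psi$ have no common zero. A nontrivial combination of the generators in~(\ref{flows}) is nonzero and has degree less than $2N$. The $N$ commuting vector fields are therefore independent at every point. They make each component a torus, and the dual volume form, which is analytic, defines $\mathbb P$.
\end{proof}

Fix a torus $\mathcal T$. For a point $(z,w)$ of the curve $w^2=R(z)$, define
\begin{equation}\label{u}
u=\frac{C+iw}{H}=\frac{G}{C-iw},\qquad a=zu,\qquad b=\frac zu,\qquad \tilde q=q-a-b,
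\end{equation}
where the polynomials are evaluated at $z$. Define also
\[
D(\zeta)=\begin{pmatrix}\zeta&-a\\-b&\zeta\end{pmatrix},\qquad
\tilde\Psi(\zeta)=D(\zeta)\Psi(\zeta)D(\zeta)^{-1},
\]
and the vector field
\[
\cL=\partial_z-\frac1w\sum_{k=0}^{N-1}z^{2(N-1-k)}\partial_{t_k}.
\]
Since $\mathbb P$ is invariant, every smooth function $F$ of $z$ and of the point of $\mathcal T$ satisfies
\begin{equation}\label{avL}
\partial_z\av F=\av{\cL F}.
\end{equation}

\begin{lemma}[Transport Identities]\label{transport}
Wherever the quantities are defined,
\[
\cL a=\frac{iG}{w},\qquad \cL b=-\frac{iH}{w},\qquad \cL\tilde\Psi(\zeta)=0,\qquad \cL\tilde q=0 .
\]
\end{lemma}

\begin{proof}
The sum $\sum_kz^{2(N-1-k)}(\zeta^{2k-2N+1}\Psi(\zeta))_+$ is the even part in $z$ of $(\Psi(\zeta)-\Psi(z))/(\zeta-z)$. Hence, for fixed $\zeta$, we have $\cL\Psi(\zeta)=[V,\Psi(\zeta)]$ with
\[
V=\frac1{2iw}\left(\frac{\Psi(z)}{\zeta-z}+\frac{\Psi(-z)}{\zeta+z}\right)
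=\frac1{iw(\zeta^2-z^2)}\begin{pmatrix}zC&-\zeta G\\ \zeta H&-zC\end{pmatrix}.
\]
Letting $\zeta\to z$ and adding the derivative in the argument gives
\[
\cL\big(\Psi(z)\big)=\Psi'+\frac{[\Psi,\Psi']}{2iw}+\frac{[\Psi(-z),\Psi(z)]}{4izw}.
\]
The vectors $\mathbf r=(u,1)^T$ and $\mathbf l=(1,-u)$ satisfy $\Psi(z)\mathbf r=iw\mathbf r$, $\mathbf l\Psi(z)=-iw\mathbf l$ and $\mathbf l\mathbf r=0$. Therefore $2iw\,\cL u=\mathbf l\,\cL(\Psi(z))\,\mathbf r$. The two terms containing $\Psi'$ cancel in this product, and $\mathbf l\Psi(-z)\mathbf r=-4Cu$. Thus $\cL u=iCu/(zw)$, and~(\ref{u}) gives the formulas for $\cL a$ and $\cL b$.

Using these formulas, $uH=C+iw$ and $G/u=C-iw$, one finds
\[
\cL D+DV=-\frac{z}{\zeta^2-z^2}\,D .
\]
This implies $\cL\tilde\Psi=0$. Finally, $\tilde q$ is the coefficient of $\zeta^{2N-1}$ in the expansion of $\tilde\Psi_{11}$ at infinity.
\end{proof}

\begin{lemma}[A Closed Bessel Form]\label{closed}
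Let $\xi\neq0$ be real, and let $y(z)$ solve $(zy')'=4\xi^2zy$. With $z^2=ab$, the form
\[
\eta=e^{\xi(a+b)}\Big(y\,(da-db)-\frac{y'}{2\xi z}\,(b\,da-a\,db)\Big)
\]
is closed, and
\begin{equation}\label{key}
e^{\xi\tilde q}\,\eta(\cL)=\frac{2i}{w}\,e^{\xi q}\Big(Ay-\frac{Cy'}{2\xi}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $y=f(\lambda)$ with $\lambda=ab$, so that $(\lambda f')'=\xi^2f$. Then
\[
d\eta=2\xi^{-1}e^{\xi(a+b)}\big((\lambda f')'-\xi^2f\big)\,da\wedge db=0 .
\]
Lemma~\ref{transport} gives $\cL a-\cL b=2iA/w$ and $b\,\cL a-a\,\cL b=2izC/w$, which proves~(\ref{key}).
\end{proof}

\section{Exact Distribution of the Density}

For $\xi>0$ put $M(\xi)=\av{\cosh\xi q}$, $m=M'/M$, and
\[
\by_\xi(z)=\Big(I_0(2\xi z),\ \tfrac2\pi K_0(2\xi z)+iI_0(2\xi z)\Big).
\]
This function is analytic for $\Im z>0$. It is real on the positive imaginary axis:
\[
\bj_\xi(v):=\by_\xi(iv)=\big(J_0(2\xi v),\,-Y_0(2\xi v)\big),\qquad \det(\bj_\xi,v\bj_\xi')=-\frac2\pi .
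\]

\begin{definition}[Periods]\label{periods}
Let $\omega=(P_0\by_\xi+P_1\by_\xi')\,dz/w$, where $P_0$ is an even and $P_1$ an odd real polynomial. Cut $Q$ along disjoint simple arcs $\gamma_j$ from the positive imaginary axis to the points $z_j$, and take the branch with $w(0)>0$. Set
\[
h(z_j)=\Re\int_{\gamma_j}\omega,\qquad h(\beta_j)=\Re\int_0^{\beta_j}\omega,\qquad h=(h_1,h_2),
\]
integrating along a fixed edge of $\gamma_j$ and along the upper edge of the real axis. Put $\epsilon_j=(-1)^{j-1}\sigma_j$. The period vector $\Lambda(\omega)\in\mathbb R^{2N}$ has the entries
\begin{gather*}
h_1(z_j),\ h_2(z_j)\quad(1\le j\le N-n),\qquad h_1(\beta_{2j})\quad(1\le j\le n),\\
\epsilon_jh_2(\beta_{2j})-\epsilon_{j+1}h_2(\beta_{2j+1})\quad(1\le j<n),\qquad
\epsilon_nh_2(\beta_{2n})+\epsilon_1h_2(\beta_1).
\end{gather*}
The last entry is absent when $n=0$.
\end{definition}

Call a function on the double cover of $Q$ \emph{twisted} if it changes sign with $w$. The form $\Re\omega$ vanishes along the imaginary axis. If all $h(z_j)=0$, then $h(z)=\Re\int_0^z\omega$ takes opposite values on the two edges of each cut. It is then a twisted harmonic function that vanishes on the imaginary axis, and the condition $h(z_j)=0$ holds for every choice of arcs.

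\begin{theorem}[Vanishing of the Periods]\label{vanish}
The differential
\[
\omega_\xi=\Big(\av{A\cosh\xi q}\by_\xi-\av{C\sinh\xi q}\frac{\by_\xi'}{2\xi}\Big)\frac{dz}{M(\xi)\,w}
\]
satisfies $\Lambda(\omega_\xi)=0$. Moreover, $\av{\sinh\xi q}=0$ if $n=0$. If $n\ge1$, then
\begin{equation}\label{odd}
\av{\sinh\xi q}=2\xi M(\xi)\,\sigma_1h_2(\beta_1).
\end{equation}
\end{theorem}

\begin{proof}
In Steps 1--3 the parameter $\xi$ may have either sign. Put
\[
\nu=\av{e^{\xi q}\Big(Ay-\frac{Cy'}{2\xi}\Big)}dz .
\]
Each component of $M\omega_\xi$ is the mean, over the two signs of $\xi$, of a form $\nu/w$. Subscripts $I$ and $K$ refer to $y=I_0(2|\xi|z)$ and $y=K_0(2|\xi|z)$.

\emph{Step 1: nonreal roots.} First let $R$ be close to $A_*^2$, where
\[
A_*=z^{2n}\prod_{j=1}^{N-n}(z^2+j^2).
\]
If $R=A_*^2$, then $|A|,|B|,|C|\le|A_*|$ on the imaginary axis. So $A_*$ divides all three polynomials, and $(A,B,C)=(A_*,0,0)$. By properness, every nearby level set is close to this point. On the circle $|z-ij|=1/3$, with $w$ close to $A_*$, it follows that $u$ is uniformly close to $i$.

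The form $\eta$ has a primitive $F$ on the simply connected domain $\Im z>0$, $|u-i|<1$. By~(\ref{avL}), (\ref{key}) and $\cL\tilde q=0$, we have $2i\nu/w=d\av{e^{\xi\tilde q}F}$ on the circle. So the integral of $\omega_\xi$ around the circle vanishes. By reflection in the imaginary axis, this integral is $\pm4h(z_j)$ when $\gamma_j$ is horizontal. Thus $h(z_j)=0$, for every choice of arcs.

The configurations of roots with given $N$ and $n$ form a connected manifold. Carry $\mathcal T$ and the arcs along a path to a configuration of the type just treated. By Lemma~\ref{tori}, each $h(z_j)$ is real-analytic in the roots near each point of the path. It vanishes on an open set, so it vanishes throughout.

\emph{Step 2: gaps.} On a closed gap $w$ is real, $H\ne0$ and $b=\bar a$. The integral curves of $\cL$ satisfy $dt_k=-z^{2(N-1-k)}dz/w$. They move $\mathcal T$ by real translations, which preserve $\mathbb P$. Hence $\av{e^{\xi\tilde q}}$ has a constant value $\Phi_j(\xi)$ on the $j$th gap. At $z=0$ we have $\tilde q=q$. As $z\to\infty$,
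\[
a+b=\frac{2z(AC-Bw)}{A^2+B^2}\to2q .
\]
Therefore
\begin{equation}\label{ends}
\Phi_0=\av{e^{\xi q}},\qquad \Phi_n=\av{e^{-\xi q}} .
\end{equation}
This completes the proof when $n=0$.

For $j<n$, let $z$ run from $\beta_{2j}$ to $\beta_{2j+1}$ with $w>0$ and back with $w<0$. Along each integral curve $\tilde\Psi(\zeta)$ is fixed. Its only possible poles, $\zeta=\pm z$, move, so it is a polynomial. Let $S=\operatorname{diag}(1,-1)$. For real $\zeta$ we have $D^\dagger SD=(\zeta^2-z^2)S$, and so
\begin{equation}\label{herm}
D^\dagger S\tilde\Psi D=(\zeta^2-z^2)\,S\Psi .
\end{equation}
Thus $S\tilde\Psi$ is Hermitian on the real axis, with determinant $-R$. Denote the entries of $\tilde\Psi$ by $\tilde C,\tilde G,\tilde H$. Then $|\tilde H|^2=\tilde C^2+R$, and $\tilde H\ne0$ on the closed gap because the roots are simple.

At a positive root of $R$, the matrix $S\Psi$ is semidefinite with the sign of $C$. So~(\ref{herm}) shows that $\tilde C$ has sign $\sigma_{j+1}$ at $\beta_{2j+1}$ and sign $-\sigma_j$ at $\beta_{2j}$. For $j=0$ the latter statement reads $\tilde C(0)=0$, which holds since $\tilde\Psi=\Psi$ when $z=0$.

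The rows of $D(z)$ are multiples of $\mathbf l$, so $\tilde\Psi(z)D(z)=-iwD(z)$. This gives
\[
u=-\frac{\tilde C(z)-iw}{\tilde H(z)} .
\]
Hence $a=zu$ describes a closed curve. The numerator passes first through the lower and then through the upper half-plane, while the denominator retraces its path. So $\arg u$ increases by $\pi(\sigma_j+\sigma_{j+1})$.

On the plane $b=\bar a$, the form $\eta_I$ is smooth and closed, hence exact. Near $a=0$,
\[
\eta_K=\frac i\xi\,d\arg a+O\big(\log(1/|a|)\big)|da| .
\]
Thus $\eta_K-(i/\xi)\,d\arg a$ has a single-valued primitive that is continuous at $0$. Integrating~(\ref{key}) along the integral curves and averaging, we obtain
\begin{equation}\label{gap}
\int_{\beta_{2j}}^{\beta_{2j+1}}\frac{\nu_I}{|w|}=0,\qquad
\int_{\beta_{2j}}^{\beta_{2j+1}}\frac{\nu_K}{|w|}=\frac{\pi}{4\xi}(\sigma_j+\sigma_{j+1})\Phi_j .
\end{equation}

\emph{Step 3: bands.} On the $j$th band take $iw=-\sigma_j|w|$. Then $u=G/(C-iw)$ is smooth, and it is continuous up to the endpoints. The function
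\begin{align*}
X&=I_0(2\xi z)+2\sum_{l\ge1}I_l(2\xi z)(-u)^l\\
&=\sum_{k,l\ge0}\big(1+\sgn(k-l)\big)\frac{(-\xi a)^k(-\xi b)^l}{k!\,l!}
\end{align*}
is entire in $u$. Termwise differentiation of the double series gives
\[
(\partial_a+\xi)X=-\xi(I_0-I_1/u),\qquad(\partial_b+\xi)X=\xi(I_0-uI_1),
\]
with Bessel functions evaluated at $2\xi z$. In other words, $d(e^{\xi(a+b)}X)=-\xi\eta_I$. By~(\ref{avL}) and~(\ref{key}), extended by continuity to the points where $u=0$,
\[
d\av{e^{\xi q}X}=-2\xi\sigma_j\,\nu_I/|w| .
\]
At the endpoints $b=\bar a$, so $\Re X=e^{-\xi(a+b)}$. Taking real parts gives
\begin{equation}\label{band}
\int_{\beta_{2j-1}}^{\beta_{2j}}\frac{\nu_I}{|w|}=\frac{\sigma_j}{2\xi}(\Phi_{j-1}-\Phi_j).
\end{equation}

\emph{Step 4: assembly.} Put $\varphi_j=(\Phi_j(\xi)-\Phi_j(-\xi))/(4\xi M)$. The branch in Definition~\ref{periods} is $w=(-1)^j|w|$ on the $j$th gap and $w=(-1)^ji|w|$ on the $j$th band. Apply~(\ref{gap}) and~(\ref{band}) for both signs of $\xi$. The increment of $h_1$ over each band and each bounded gap is zero. The increment of $h_2$ is $(-1)^j(\sigma_j+\sigma_{j+1})\varphi_j$ over the $j$th gap and $(-1)^j\sigma_j(\varphi_{j-1}-\varphi_j)$ over the $j$th band. By induction,
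\[
h_1(\beta_j)=0,\qquad \epsilon_jh_2(\beta_{2j-1})=\varphi_{j-1},\qquad \epsilon_jh_2(\beta_{2j})=\varphi_j .
\]
By~(\ref{ends}), $\varphi_0=-\varphi_n=\av{\sinh\xi q}/(2\xi M)$. This proves the remaining assertions.
\end{proof}

\begin{theorem}[Exact Distribution]\label{exact}
Let $\mathbf f(\xi)=\Lambda(\by_\xi\,dz/w)$ and
\[
W(\xi)=\xi^N\det\big(\mathbf f,\mathbf f',\dots,\mathbf f^{(2N-1)}\big).
\]
Then $W(0^+)$ is finite and nonzero, and
\[
\av{\cosh(\xi\phi_x/2)}^2=W(\xi)/W(0^+).
\]
Moreover, $\omega_\xi$ is the only differential in Definition~\ref{periods} with zero periods, $P_0$ monic of degree $2N$, and $\deg P_1<2N$. Hence Cramer's rule and~(\ref{odd}) give the odd part of the moment generating function.
\end{theorem}

\begin{proof}
Put $\mathbf a_l=\Lambda(z^{2l}\by_\xi\,dz/w)$ and $\mathbf b_l=\Lambda(z^{2l+1}\by_\xi'\,dz/w)$. Bessel's equation gives $\partial_\xi\mathbf a_l=\mathbf b_l/\xi$ and $\partial_\xi\mathbf b_l=4\xi\mathbf a_{l+1}$. By column operations,
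\[
W=4^{N(N-1)}\det(\mathbf a_0,\mathbf b_0,\dots,\mathbf a_{N-1},\mathbf b_{N-1}).
\]
Only the last column contributes to the derivative of this determinant. The leading coefficient of $\av{C\sinh\xi q}/M$ is $m$. So Theorem~\ref{vanish} says that $\mathbf a_N-\frac{m}{2\xi}\mathbf b_{N-1}$ is a combination of the first $2N-1$ columns. Hence $W'=2mW$, and $W/M^2$ is constant.

Let $\Pi$ be the $N\times N$ matrix of the integrals $\Re\int z^{2l}dz/w$, $0\le l<N$, over the arcs $\gamma_j$ and the segments $[0,\beta_{2j}]$. Group the rows according to $h_1,h_2$ and the columns according to $\mathbf a_l,\mathbf b_l$. As $\xi\to0$, the matrix above takes the form
\[
\begin{pmatrix}\Pi+o(1)&O(\xi^2)\\ O(|\log\xi|)&-\frac2\pi Z\Pi+o(1)\end{pmatrix}.
\]
Here $Z$ fixes the first $N-n$ coordinates and sends the remaining ones, $x_1,\dots,x_n$, to $\epsilon_jx_j-\epsilon_{j+1}x_{j+1}$ and $\epsilon_nx_n+\epsilon_1x_1$. It is invertible.

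A vector in the kernel of $\Pi$ gives a twisted harmonic function $\Re\int P\,dz/w$ with $\deg P\le2N-2$. This function vanishes on the imaginary axis and on the bands, has zero normal derivative on the gaps, and is $O(1/|z|)$. By Green's formula its Dirichlet integral is zero, so $P=0$. Thus $W(0^+)\ne0$. It follows that $W$ never vanishes, which gives the uniqueness.
\end{proof}

\begin{corollary}[Wright's Bound~\cite{W}]
Inequality~(\ref{wright}) holds on $\mathcal T$.
\end{corollary}

\begin{proof}
Choose $\gamma_j$ within $\Re z\le\Re z_j$. The entries of $\mathbf f$ are constant linear combinations of two integrals over each $\gamma_j$, the integrals of $I_0$ over the intervals $(\beta_{j-1},\beta_j)$, and integrals of $K_0$ over gaps. As $\xi\to\infty$, these and their derivatives are $O(e^{2\xi\Re z_j})$, $O(e^{2\xi\beta_j})$ and $O(1)$, respectively. Each occurs at most once in a nonzero term of the multilinear expansion of the Wronskian. So $M^2=O(\xi^Ne^{2\xi\sum\Im E})$, while $\max_{\mathcal T}|q|=\lim_{\xi\to\infty}\xi^{-1}\log M$.
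\end{proof}

\section{Sharp Tail Bounds}

The size of the determinant in Theorem~\ref{exact} grows with $N$. We now replace it by a Fredholm determinant in which the torus enters only through an operator of uniformly bounded norm.

Assume for now that $\Sigma$ is bounded by an analytic Jordan curve and contains $\mathcal E^+$ in its interior. Let $\Omega$ be the corresponding open domain in the $z$-plane. Let
\[
p=z-\kappa z^{-1}+O(z^{-3})
\]
map its exterior onto the complement of $[-iL,iL]$. Then $Q\setminus\overline\Omega$ is mapped onto the first quadrant, and the arc $\Gamma=\partial\Omega\cap Q$ is parametrized by $p=iv$, $0<v<L$. Outside $\Omega$ we use the sheet $w\sim z^{2N}$.

Let $\mathcal H=L^2((0,L);\mathbb R^2)$, and let $\|\cdot\|$ denote the $L^2(dv)$ norm. Let $h_\xi$ be the twisted primitive of $\Re\omega_\xi$. By restriction to $\Gamma$ it is an element of $\mathcal H$. For $h\in\mathcal H$ define
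\begin{equation}\label{K}
\ell_\tau(h)=4\tau\int_0^L\det\big((v\bj_\tau)',h\big)\,dv,\qquad
\mathcal K_\xi h=\int_0^\xi\ell_\tau(h)\,\bj_\tau\,d\tau .
\end{equation}

\begin{lemma}[Expansion at Infinity]\label{infinity}
We have $\ell_\xi(h_\xi)=4\kappa\xi-2m(\xi)$. As $p\to\infty$ in the closed first quadrant,
\[
\frac{\omega_\xi}{dp}=\bg_\xi(p)+O\Big(\frac{\log|p|}{|p|^2}\Big),\qquad
\bg_\xi(p):=\by_\xi(p)+\int_0^\xi\ell_\tau(h_\xi)\,\by_\tau(p)\,d\tau .
\]
\end{lemma}

\begin{proof}
The function $\delta=\log(z/p)=\kappa p^{-2}+O(p^{-4})$ is single-valued and even outside $\Omega$. The function $Y(\theta)=\by_\xi(pe^\theta)$ solves $Y''=4\xi^2p^2e^{2\theta}Y$. Solving from $\theta=0$ to $\theta=\delta$ gives
\begin{align*}
\by_\xi(z)&=\big(1+O(p^{-2})\big)\,\by_\xi(p)+\big(\delta+O(p^{-4})\big)\,p\by_\xi'(p),\\
z\by_\xi'(z)&=O(1)\,\by_\xi(p)+\big(1+O(p^{-2})\big)\,p\by_\xi'(p),
\end{align*}
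with scalar coefficients that are entire in $p^2$ and $\delta$. Hence
\begin{gather*}
\omega_\xi=\big(\alpha_0\by_\xi(p)+\alpha_1\,p\by_\xi'(p)\big)\,dp,\\
\alpha_0=1+O(p^{-2}),\qquad \alpha_1=\Big(\kappa-\frac m{2\xi}\Big)p^{-2}+O(p^{-4}).
\end{gather*}
The $\alpha_k$ are analytic functions of $p^2$ off $[-L^2,0]$ and are real for $p^2>0$. Their singularities are at most logarithmic at $0$ and at most of inverse square root type at $-L^2$. Put $\mu_k(v)=-\Im\alpha_k(iv+0)$. Cauchy's formula gives
\begin{equation}\label{cauchy}
\alpha_0=1+\frac2\pi\int_0^L\frac{v\mu_0\,dv}{p^2+v^2},\qquad
\alpha_1=\frac2\pi\int_0^L\frac{v\mu_1\,dv}{p^2+v^2}.
\end{equation}
On $\Gamma$ we have $h_\xi'(v)=\mu_0\bj_\xi+\mu_1v\bj_\xi'$.

For fixed $v$, put $\psi(\tau)=\det(\bj_\tau(v),h_\xi'(v))$. Then $\psi(\xi)=-\frac2\pi\mu_1$ and $\xi\psi'(\xi)=\frac2\pi\mu_0$. Since $h_\xi(L)=0$, integration by parts gives
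\[
\ell_\tau(h_\xi)=-4\tau\int_0^Lv\,\psi(\tau)\,dv .
\]
At $\tau=\xi$ this equals $4\xi\lim_{p\to\infty}p^2\alpha_1$, which is the first assertion.

Next let $\mathbf w(\tau)=\tau\big(\psi'\by_\tau(p)-\psi\,\partial_\tau\by_\tau(p)\big)$. By~(\ref{cauchy}),
\[
\frac{\omega_\xi}{dp}=\by_\xi(p)+\int_0^L\frac{v\,\mathbf w(\xi)}{p^2+v^2}\,dv .
\]
Bessel's equation gives $\mathbf w'=-4(p^2+v^2)\,\tau\psi\,\by_\tau(p)$. As $\tau\to0$ the terms containing $\log\tau$ cancel, and $|\mathbf w(0^+)|\le c\,|h_\xi'(v)|\,(1+|\log(p/v)|)$. Substituting $\mathbf w(\xi)=\mathbf w(0^+)+\int_0^\xi\mathbf w'\,d\tau$ proves the expansion.
\end{proof}

Write $\mathcal D(\chi)=\int_Q|\nabla\chi|^2$. Let $T$ be the best constant in
\begin{equation}\label{trace}
\|\chi|_\Gamma\|^2\le T\,\mathcal D(\chi)
\end{equation}
for continuous twisted functions $\chi$ with finite Dirichlet integral that vanish on the imaginary axis. For $0<r<L$, the semicircle $|p-iL|=r$, $\Re p>0$, joins $i(L-r)$ to a point where $\chi=0$. So $|\chi(i(L-r))|^2$ is at most $\pi r$ times the integral of $|\nabla_p\chi|^2$ over this semicircle. Integrating in $r$ gives $T\le\pi L$.

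\begin{lemma}[Estimate Uniform in the Genus]\label{uniform}
There is a linear operator $\mathcal G$ on $\mathcal H$, independent of $\xi$, such that
\begin{equation}\label{GLM}
h_\xi=\mathcal G(\bj_\xi+\mathcal K_\xi h_\xi)\quad\text{for all }\xi>0,\qquad \|\mathcal G\|\le6L .
\end{equation}
If $n=0$, then also $\|\mathcal G\|\le2T$.
\end{lemma}

\begin{proof}
On $\Gamma$ we have $\bg_\xi=\bj_\xi+\mathcal K_\xi h_\xi$. Let $(h,\bg)$, with $\bg=(g_1,g_2)$, be any finite real linear combination of the pairs $(h_\xi,\bg_\xi)$. It suffices to prove $\|h\|\le6L\|\bg\|$, and $\|h\|\le2T\|\bg\|$ when $n=0$. Indeed, $\bg\mapsto h$ is then well defined, and we extend it by continuity and by zero on the orthogonal complement.

Define the twisted function $U=(U_1,U_2)$ by
\[
U=h\ \text{ in }Q\cap\Omega,\qquad U=h-\Re\int_{iL}^p\bg\,dp\ \text{ in }Q\setminus\Omega .
\]
Since $\bg$ is real on the imaginary axis, $U$ is continuous, equals $h$ on $\Gamma$, and vanishes on the imaginary axis. It is harmonic off $\Gamma$. Along $\Gamma$, the inner value of the conjugate differential $*dU$ exceeds the outer value by $\bg\,dv$. By Lemma~\ref{infinity}, $\nabla U=O(|z|^{-2}\log|z|)$ at infinity, and therefore $U=O(|z|^{-1}\log|z|)$.

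On the positive axis the first component of $\by_\tau$ is real and equals the imaginary part of the second. Together with Theorem~\ref{vanish}, this gives
\begin{align*}
&{*dU_1}=0,\quad {*dU_2}=dU_1&&\text{along the gaps},\\
&U_1=0,\quad dU_2=-{*dU_1}&&\text{along the bands}.
\end{align*}
Let $\chi$ be as in~(\ref{trace}), bounded, and zero on the bands. The product of two twisted functions is single-valued. Green's formula therefore applies, and gives
\begin{align}
\int_Q\nabla\chi\cdot\nabla U_1&=\int_0^L\chi g_1\,dv,\label{G1}\\
\int_Q\nabla\chi\cdot\nabla U_2&=\int_0^L\chi g_2\,dv+\int_Qd\chi\wedge dU_1 .\label{G2}
\end{align}
The last term is $\int_{\partial Q}\chi\,dU_1$, rewritten by Stokes' theorem. The branch points and corners contribute nothing, since $\nabla U$ has at most inverse square root singularities there.

Taking $\chi=U_1$ in~(\ref{G1}) gives
\begin{equation}\label{U1}
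\mathcal D(U_1)\le T\|g_1\|^2,\qquad\|U_1\|\le T\|g_1\| .
\end{equation}
Taking $\chi=\max(-1,\min(1,U_1/\varepsilon))$ gives
\[
\frac1\varepsilon\int_{|U_1|<\varepsilon}|\nabla U_1|^2\le\sqrt L\,\|g_1\| .
\]
Above a point of a band where the normal derivative $\partial_{\mathbf n}U_1$ is nonzero, the set $|U_1|<\varepsilon$ contains a vertical segment of length $(1+o(1))\,\varepsilon/|\partial_{\mathbf n}U_1|$. By Fatou's lemma,
\[
\int_{\rm bands}|dU_2|=\int_{\rm bands}|{*dU_1}|\le\sqrt L\,\|g_1\| .
\]
By Theorem~\ref{vanish}, the functions $\epsilon_jU_2$ on consecutive bands join into one continuous function whose last value is minus its first. Such a function is bounded by half its total variation. Hence
\[
|U_2|\le\vartheta:=\tfrac12\sqrt L\,\|g_1\|\quad\text{on the bands}.
\]
If $n=0$, take $\vartheta=0$.

Finally take $\chi=\sgn(U_2)\max(|U_2|-\vartheta,0)$ in~(\ref{G2}). The left side is $\mathcal D(\chi)$. By~(\ref{trace}) and~(\ref{U1}), we get $\mathcal D(\chi)^{1/2}\le\sqrt T\,(\|g_1\|+\|g_2\|)$. So
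\[
\|U_2\|\le T\big(\|g_1\|+\|g_2\|\big)+\vartheta\sqrt L .
\]
Together with~(\ref{U1}) and $T\le\pi L$, this gives both estimates.
\end{proof}

\begin{theorem}[Upper Bound for the Tail of the Density]\label{main}
There is an absolute constant $c_0$ such that, for every $N$, every real torus $\mathcal T$ whose polynomial $R$ has simple roots, and every hull $\Sigma\supset\mathcal E^+$,
\begin{equation}\label{mgf}
\log\av{\cosh(\xi\phi_x/2)}\le\kappa\xi^2+c_0\,\Theta(L\xi),\qquad\xi>0,
\end{equation}
and inequality~(\ref{tail}) holds.
\end{theorem}

\begin{proof}
Suppose first that $\Sigma$ is as above. The operators $\mathcal K_\xi$ are continuously differentiable in trace norm for $\xi>0$, and tend to zero as $\xi\to0$. Put $\Delta(\xi)=\det(1-\mathcal G\mathcal K_\xi)$. As long as $\Delta\ne0$, equation~(\ref{GLM}) and Lemma~\ref{infinity} give
\[
\frac{\Delta'}{\Delta}=-\ell_\xi\big((1-\mathcal G\mathcal K_\xi)^{-1}\mathcal G\bj_\xi\big)=-\ell_\xi(h_\xi)=2m-4\kappa\xi .
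\]
Integrating from $0$, we obtain
\begin{equation}\label{fredholm}
M(\xi)^2=e^{2\kappa\xi^2}\det(1-\mathcal G\mathcal K_\xi).
\end{equation}
Since $M\ge1$, the function $\Delta$ has no first zero, so~(\ref{fredholm}) holds for all $\xi>0$. Lemma~\ref{detbound} of Appendix A now gives~(\ref{mgf}).

For a general hull, let $\Upsilon(E)=E+cE^{-1}+\cdots$ map its complement onto $|\Upsilon|>r$. The slit map is $\Upsilon+r^2/\Upsilon$, so $\kappa=c+r^2$ and $L=2r$. Apply~(\ref{mgf}) to the hull bounded by $|\Upsilon|=r'$ and let $r'\downarrow r$.

Lastly, $\mathbb P(|\phi_x|>s)\le2e^{-\xi s/2}M(\xi)$. The choice $\xi=s/(4\kappa)$ gives~(\ref{tail}) after increasing $c_0$.
\end{proof}

\begin{theorem}[Sharpness]\label{sharp}
Let $\Sigma$ be a hull bounded by an analytic Jordan curve. There is a sequence of real tori with $\mathcal E^+\subset\Sigma$ along which the distribution of $\phi_x$ converges to the centered Gaussian of variance $8\kappa$. Consequently, with the supremum taken over all real tori with $\mathcal E^+\subset\Sigma$,
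\[
\log\sup_{\mathcal T}\mathbb P\big(|\phi_x|>s\big)=-\frac{s^2}{16\kappa}+O(s\log s),\qquad s\to\infty .
\]
\end{theorem}

\begin{proof}
Take $n=0$. Let the $z_j$ be the centers of those closed squares of a grid of mesh $\varepsilon$ that lie in $\Omega\cap Q$. We claim that $T\to0$ as $\varepsilon\to0$.

A continuous twisted function $\chi$ has a zero on every square contour around $z_j$ within its cell, because it changes sign after one circuit. The one-dimensional Poincar\'e inequality on these contours gives
\[
\int_{\rm cell}\chi^2\le c\,\varepsilon^2\int_{\rm cell}|\nabla\chi|^2 .
\]
Let $\chi_\varepsilon$ be any functions as in~(\ref{trace}) with $\mathcal D(\chi_\varepsilon)=1$. The functions $|\chi_\varepsilon|$ vanish on the imaginary axis, so they are bounded in $H^1(\Omega\cap Q)$. They tend to zero in $L^2$ on compact subsets, and hence weakly in $H^1$. The trace map is compact, and $dv$ is bounded by a multiple of arc length. Therefore $\|\chi_\varepsilon|_\Gamma\|\to0$, which proves the claim.

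By Lemma~\ref{uniform}, $\|\mathcal G\|\to0$. The operator $\mathcal K_\xi$ does not depend on the torus, so~(\ref{fredholm}) gives $M(\xi)\to e^{\kappa\xi^2}$. Since $\av{\sinh\xi q}=0$, the moment generating functions of $q=\phi_x/2$ converge to that of the Gaussian of variance $2\kappa$. This implies convergence in distribution. The supremum is thus at least the Gaussian tail $\exp(-s^2/(16\kappa)-O(\log s))$, and Theorem~\ref{main} supplies the upper bound.
\end{proof}

\section{Conclusion}

The distribution of the sine-Gordon density on a real torus is determined by the branch points and the signs $\sigma_j$ through integrals of Bessel functions. The sum in~(\ref{wright}) bounds its support. Its tail is controlled, in every genus and on every component of the isospectral set, by the half-plane capacity of a hull containing the branch points. We have proved that the Gaussian exponent is optimal for hulls with analytic boundary. We do not claim that the error term $O(s\log s)$ is optimal, and we have not treated the sinh-Gordon equation.

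\appendix

\section{A Determinant Estimate}

\begin{lemma}[Growth of the Fredholm Determinant]\label{detbound}
If $\|\mathcal G\|\le6L$, then $\log|\det(1-\mathcal G\mathcal K_\xi)|\le c\,\Theta(L\xi)$ with an absolute constant $c$.
\end{lemma}

\begin{proof}
By scaling, $\mathcal K_\xi$ on $(0,L)$ is unitarily equivalent to $L^{-1}\mathcal K_{L\xi}$ on $(0,1)$. So let $L=1$. The bound
\[
|\bj_\tau(v)|+|v\bj_\tau'(v)|\le c\,\big(1+\tau+\log_+(1/(\tau v))\big)
\]
gives $\int_0^\xi\|\ell_\tau\|\,d\tau\le c(1+\xi)^3$ and $\|\mathcal K_\xi\|\le c(1+\xi)^4$. Let $\gamma$ be Euler's constant and $\mathsf H_l$ the $l$th harmonic number. Then
\[
\bj_\tau(v)=\sum_{l\ge0}\frac{(-1)^l(\tau v)^{2l}}{l!^2}\Big(1,\ -\tfrac2\pi\big(\log(\tau v)+\gamma-\mathsf H_l\big)\Big).
\]
Put $r=\lceil6(1+\xi)\rceil$. The terms with $l<r$ lie in a space of dimension $3r$ that does not depend on $\tau$. For $l\ge r$ we have $(1+\xi)^{2l}/l!^2\le4^{-l}$. So the remaining terms sum to $O(2^{-r})$, uniformly for $\tau\le\xi$ and $v\le1$.

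By~(\ref{K}), $\mathcal G\mathcal K_\xi$ is therefore the sum of an operator of rank at most $3r$ and an operator of trace norm at most $c(1+\xi)^32^{-r}$, which is bounded by an absolute constant. Its singular values $s_k$ thus satisfy $\sum_{k>3r}s_k\le c$, and
\[
\log|\det(1-\mathcal G\mathcal K_\xi)|\le\sum_k\log(1+s_k)\le3r\log\big(1+c(1+\xi)^4\big)+c .\qedhere
\]
\end{proof}

\section{A Genus-One Example}

Let $N=n=1$ and $\sigma_1=1$. Then $B=q_x/2$, and comparing coefficients in $R=(z^2-\beta_1^2)(z^2-\beta_2^2)$ gives
\[
q_x^2=\big((\beta_2+\beta_1)^2-q^2\big)\big(q^2-(\beta_2-\beta_1)^2\big).
\]
The period vector has the components
\begin{align*}
f_1&=\int_0^{\beta_1}\frac{I_0(2\xi z)}{|w|}\,dz,\\
f_2&=\frac4\pi\int_0^{\beta_1}\frac{K_0(2\xi z)}{|w|}\,dz-\int_{\beta_1}^{\beta_2}\frac{I_0(2\xi z)}{|w|}\,dz .
\end{align*}
Theorem~\ref{exact} states that the squared mean of $\cosh\xi q$ over one period is proportional to $W=\xi(f_1f_2'-f_1'f_2)$.

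As a check, let $\beta_1\to0$ with $\beta_2=\beta$ fixed, so that $q\to\beta$ uniformly. Then $f_1\to\pi/(2\beta)$ and $f_1'f_2=O(\beta_1^2|\log\beta_1|)$, while
\[
\xi f_2'\to-\frac2\beta-\int_0^\beta\frac{2\xi I_1(2\xi z)}{\sqrt{\beta^2-z^2}}\,dz=-\frac{1+\cosh2\xi\beta}{\beta}.
\]
Hence $W\to-\pi\beta^{-2}\cosh^2\xi\beta$, in agreement with $M\to\cosh\xi\beta$.

\end{document}
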